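\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\textup{(\roman*)}}}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{ran}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\angles}[1]{\langle #1 \rangle}

\begin{document}

\title[Zero-diagonal idempotents]{Zero-diagonal idempotents: \\ an elementary proof of the Loreaux--Weiss theorem}
\author{Claude}
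\date{Autonomous unpublished manuscript}

\begin{abstract}
Loreaux and Weiss proved that the nonzero idempotents admitting a zero diagonal are exactly those which do not differ from a projection by a Hilbert--Schmidt operator, and they gave four further equivalent conditions in the infinite rank case. We give a short, self-contained proof of all these equivalences. One direction is a one-line identity. The other is an explicit formula for the traces of certain finite dimensional compressions, followed by the intermediate value theorem.

We also recover, from a single block matrix, their descriptions of the diagonals of all idempotents and of the finite rank idempotents.
\end{abstract}

\maketitle

\section{INTRODUCTION}

We work in a separable complex Hilbert space $H$ whose inner product $(\cdot,\cdot)$ is linear in the first variable. Operators are bounded, bases are orthonormal, and infinite bases are indexed by $\mathbb{N}=\{1,2,\ldots\}$. An \emph{idempotent} is an operator $D$ with $D^2=D$, and a \emph{projection} is a selfadjoint idempotent. The Hilbert--Schmidt norm is written $\norm{\cdot}_2$.

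Each basis $\{e_n\}$ gives an operator $A$ a \emph{diagonal} $\angles{(Ae_n,e_n)}$, and $A$ is \emph{zero-diagonal} if one of its diagonals vanishes identically. A diagonal is \emph{summable} if its partial sums converge in $\mathbb{C}$. Following \cite{FFH}, we write $R\{\trace A\}$ for the set of sums of the summable diagonals of $A$. The \emph{nilpotent part} of an idempotent $D$ is its corner mapping $\ker^\perp D$ into $\ker D$ (see \eqref{eq:decomp} below).

Kadison determined the diagonals of projections \cite{Kad}, and Giol, Kovalev, Larson, Nguyen and Tener those of idempotent matrices \cite{GKLNT}. Motivated by dual frames, Jasper asked whether an idempotent with an absolutely summable diagonal, or with a zero diagonal, must have finite rank. Loreaux and Weiss answered both questions in the negative with the following theorem \cite[Theorem~2.5]{LW}, and our purpose is to give a simpler proof of it.

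\begin{restatable*}[Loreaux--Weiss]{theorem}{mainthm}
\label{thm:main}
Let $D\in B(H)$ be an idempotent of infinite rank. Each of the following conditions implies all the others.
\begin{enumerate}
\item There is no projection $Q$ for which $D-Q$ is Hilbert--Schmidt.
\item The nilpotent part of $D$ fails to be Hilbert--Schmidt.
\item $R\{\trace D\}=\mathbb{C}$.
\item $D$ is zero-diagonal.
\item Some diagonal of $D$ is absolutely summable.
\item Some diagonal of $D$ is summable.
\end{enumerate}
\end{restatable*}

The proof in \cite{LW}, which is the only complete one we know of, rests on two theorems about general operators. The first is Fan's criterion: an operator is zero-diagonal if the partial sums of one of its diagonals cluster at zero \cite[Theorem~1]{Fan}. (As M\"uller and Tomilov point out in \cite{MT}, its original proof had a gap, which was repaired in \cite[Appendix~B]{Lor}.) The second is the Fan--Fong--Herrero classification of the sets $R\{\trace A\}$ by the positive and negative parts of the operators $\Re(\mathrm{e}^{\mathrm{i}\theta}A)$ \cite[Theorem~4]{FFH}. To apply the classification, Loreaux and Weiss put $D$ in a $4\times4$ block form by polar decomposition, diagonalize $\Re(\mathrm{e}^{\mathrm{i}\theta}D)$ by the Borel functional calculus, and prove a perturbation lemma for operator ideals.

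We need none of these steps. Apart from the basic properties of the trace and the Hilbert--Schmidt norm, we use only the diagonalization of Hermitian matrices, the intermediate value theorem, and the Toeplitz--Hausdorff theorem that the numerical range of a matrix is convex. The point is that the trace of the compression of $D$ to a suitable subspace $\{y+zD^*y : y\in L\}$, with $L\subseteq\ker D$ finite dimensional, can be computed explicitly. As $L$ and $z$ vary it takes every complex value \emph{exactly} (Proposition~\ref{prop:key}). There are then no errors to remove in the limit, and one construction gives both (iii) and (iv).

Several ideas are borrowed. The closest antecedent is \cite[Algorithm~2.11]{LW}, a second proof of the single implication (ii)$\implies$(iv). It rotates infinitely many pairs of basis vectors through recursively chosen angles and regroups them into finite blocks of trace zero. We keep the blocks of trace zero, and the observation that a corner entry $t$ lets a diagonal entry move by an amount of order $t^2$. Exhausting $H$ by finite dimensional subspaces with controlled traces is a device from \cite[Section~3]{MT}, where the traces tend to zero and Fan's criterion finishes the argument. Our use of the intermediate value theorem is a version, for many vectors at once, of the description of the numerical range of a $2\times2$ idempotent as a union of circles; see, for example, the proof of \cite[Corollary~3.6]{BL}.

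Sections~\ref{sec:bounded} and~\ref{sec:finite} give direct proofs of the other two principal results of \cite{LW}. They are not needed for Theorem~\ref{thm:main}. In both statements $H$ is infinite dimensional.

\begin{restatable*}[Loreaux--Weiss]{theorem}{boundedthm}
\label{thm:bounded}
Each bounded complex sequence is a diagonal of an idempotent.
\end{restatable*}

\begin{restatable*}[Loreaux--Weiss]{theorem}{finitethm}
\label{thm:finite}
A complex sequence $\angles{d_n}$ is a diagonal of a nonzero finite rank idempotent if and only if $\sum\abs{d_n}<\infty$ and $\sum d_n\in\mathbb{N}$.
\end{restatable*}

Theorem~\ref{thm:bounded} is also a consequence of Bourin's pinching theorem \cite{Bou}, which yields stronger statements; see \cite[Corollary~3.6]{BL}.

\section{IDEMPOTENTS WITH A ZERO DIAGONAL}

Fix an idempotent $D\in B(H)$, and let $P$ be the projection onto $\ker^\perp D$. This subspace is the closure of $\range D^*$, on which $D^*$ is the identity. Hence $D^*P=P$, that is, $PD=P$. Since also $DP=D$,
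\begin{equation}
\label{eq:decomp}
D=P+T,\qquad\text{where}\quad T=P^\perp DP=P^\perp D.
\end{equation}
The operator $T$ is the nilpotent part of $D$, extended by zero to all of $H$. Note that $T^*=D^*P^\perp$.

For a finite dimensional subspace $F\subseteq H$, let $\tau(F)$ be the trace of the compression of $D$ to $F$. Thus $\tau(F)=\sum_j(Df_j,f_j)$ for any basis $\{f_j\}$ of $F$, and $\tau$ is additive over orthogonal sums. The following classical fact goes back to Parker \cite{Par} (see also \cite{Fil}), and we recall the usual proof.

\begin{lemma}
\label{lem:parker}
If $\tau(F)=0$, then $F$ has a basis $\{f_j\}$ with $(Df_j,f_j)=0$ for all~$j$.
\end{lemma}

\begin{proof}
We may assume $F\ne\{0\}$. The diagonal entries of the compression of $D$ to $F$, in any basis, lie in its numerical range and have average zero. By the Toeplitz--Hausdorff theorem there is a unit vector $f\in F$ with $(Df,f)=0$. Then $\tau(F\ominus\mathbb{C}f)=0$, and we finish by induction on $\dim F$.
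\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}
\label{prop:key}
Suppose that $T$ is not Hilbert--Schmidt. For every finite dimensional subspace $F\subseteq H$ and every $w\in\mathbb{C}$, there is a finite dimensional subspace $G\perp F$ with $\tau(G)=w$.
\end{proposition}

\begin{proof}
The closed subspace $N=\ker D\cap(F+DF)^\perp$ has finite codimension in $\ker D$. Since $T^*=D^*P^\perp$ is not Hilbert--Schmidt, neither is $D^*|_N$. So there is a finite dimensional subspace $L\subseteq N$ with
\begin{equation}
\label{eq:large}
\norm{D^*|_L}_2^2>4\abs{w}\,(1+\norm{D}^2).
\end{equation}
Choose a basis $y_1,\ldots,y_n$ of $L$ which diagonalizes the compression of $DD^*$ to $L$, and put $x_j=D^*y_j$ and $a_j=\norm{x_j}^2$. For all $j,k$ and all $f\in F$,
\[
(x_j,x_k)=a_j\delta_{jk},\qquad (x_j,y_k)=(y_j,Dy_k)=0,\qquad (x_j,f)=(y_j,Df)=0.
\]
Hence, for any $z\in\mathbb{C}$, the vectors $u_j=y_j+zx_j$ are orthogonal to each other and to $F$, and $\norm{u_j}^2=1+\abs{z}^2a_j$. Because $D^*x_j=x_j$,
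\[
(Du_j,u_j)=(u_j,D^*u_j)=\big(y_j+zx_j,\,(1+z)x_j\big)=(z+\abs{z}^2)\,a_j.
\]
The span $G_z$ of $u_1,\ldots,u_n$ therefore satisfies $G_z\perp F$ and
\begin{equation}
\label{eq:trace}
\tau(G_z)=(z+\abs{z}^2)\,\varphi(\abs{z}),\qquad\text{where}\quad \varphi(r)=\sum_{j=1}^n\frac{a_j}{1+r^2a_j}.
\end{equation}

It remains to choose $z$. Since $\sum_j a_j=\norm{D^*|_L}_2^2$ and $a_j\le\norm{D}^2$, inequality \eqref{eq:large} shows that the continuous function $\varphi$ is strictly positive and that $\varphi(1/2)>4\abs{w}$. Set
\[
z(r)=\frac{w}{\varphi(r)}-r^2.
\]
Then $\abs{z(0)}\ge0$ and $\abs{z(1/2)}<\frac14+\frac14=\frac12$, so the intermediate value theorem gives an $r\in[0,1/2]$ with $\abs{z(r)}=r$. For $z=z(r)$, formula \eqref{eq:trace} reads $\tau(G_z)=w$.
\end{proof}

\mainthm

\begin{proof}
By \eqref{eq:decomp}, (i)$\implies$(ii). The implications (iii)$\implies$(vi) and (iv)$\implies$(v)$\implies$(vi) are trivial. So it suffices to show that (ii) implies both (iii) and (iv), and that (vi) implies (i).

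\smallskip
\noindent\emph{\textup{(ii)}$\implies$\textup{(iii)} and \textup{(iv)}.}
Fix $\lambda\in\mathbb{C}$ and a basis $\{h_k\}_{k\in\mathbb{N}}$ of $H$. We construct finite dimensional subspaces $E_0\subseteq E_1\subseteq\cdots$ with $\tau(E_k)=\lambda$ for $k\ge0$ and $h_k\in E_k$ for $k\ge1$. Proposition~\ref{prop:key}, applied with $F=\{0\}$, provides $E_0$. Given $E_{k-1}$, apply it with $F=E_{k-1}+\mathbb{C}h_k$ and $w=\lambda-\tau(F)$, and put $E_k=F\oplus G$.

Since $\bigcup_k E_k$ is dense,
\[
H=E_0\oplus\bigoplus_{k\ge1}(E_k\ominus E_{k-1}),\qquad\text{and}\qquad \tau(E_k\ominus E_{k-1})=0.
\]
List a basis of $E_0$, followed by the bases which Lemma~\ref{lem:parker} provides for the spaces $E_k\ominus E_{k-1}$. The resulting diagonal of $D$ has finitely many nonzero entries, and its sum is $\lambda$. This proves (iii). When $\lambda=0$ we can take the basis of $E_0$ from Lemma~\ref{lem:parker} as well, which proves (iv).

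\smallskip
\noindent\emph{\textup{(vi)}$\implies$\textup{(i)}.}
Every $e\in H$ satisfies $(De,D^*e)=(D^2e,e)=(De,e)$, and so
\begin{equation}
\label{eq:identity}
\norm{De}^2+\norm{D^*e}^2=\norm{(D-D^*)e}^2+2\Re(De,e).
\end{equation}
Suppose that $\sum_n(De_n,e_n)$ converges for some basis $\{e_n\}$, and that $D=Q+K$ with $Q$ a projection and $K$ Hilbert--Schmidt. Then $D-D^*=K-K^*$, and summing \eqref{eq:identity} over the basis gives
\[
\sum_n\norm{De_n}^2\le\norm{K-K^*}_2^2+2\Re\sum_n(De_n,e_n)<\infty.
\]
Thus $D$ is Hilbert--Schmidt. This is impossible, because $D$ is the identity on its infinite dimensional range.
\end{proof}

\begin{corollary}[{\cite[Corollary~2.6]{LW}}]
An idempotent $D\ne0$ has a zero diagonal exactly when $D-Q$ is Hilbert--Schmidt for no projection $Q$.
\end{corollary}

\begin{proof}
For infinite rank this is Theorem~\ref{thm:main}. For finite rank both conditions fail, since $D-0$ is Hilbert--Schmidt and every diagonal sums to $\trace D=\rank D>0$.
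\end{proof}

\begin{remark}
The proof gives slightly more than (iii): every complex number is the sum of a \emph{finitely supported} diagonal of $D$. It also works on a real Hilbert space, with $\mathbb{R}$ in place of $\mathbb{C}$. Indeed, $z(r)$ is real when $w$ is, and the numerical range of a real matrix on a real space is an interval.
\end{remark}

\section{BOUNDED SEQUENCES AS DIAGONALS OF IDEMPOTENTS}
\label{sec:bounded}

As in the matrix case \cite{GKLNT}, we adjust the diagonal of an idempotent by a similarity. Here a single similarity suffices, and it gives the following standard block matrix.

\begin{lemma}
\label{lem:block}
For any operators $B\colon H_2\to H_1$ and $C\colon H_1\to H_2$,
\[
D=\begin{pmatrix} I-BC & B-BCB\\ C & CB\end{pmatrix}\in B(H_1\oplus H_2)
\]
is an idempotent of rank $\dim H_1$.
\end{lemma}

\begin{proof}
We have
$D=\left(\begin{smallmatrix} I&-B\\0&I\end{smallmatrix}\right)
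\left(\begin{smallmatrix} I&0\\C&0\end{smallmatrix}\right)
\left(\begin{smallmatrix} I&B\\0&I\end{smallmatrix}\right)$.
The outer factors are inverse to each other, and the middle one is an idempotent of rank $\dim H_1$.
\end{proof}

To prescribe the diagonal of $D$, it is therefore enough to prescribe those of $BC$ and $CB$.

\boundedthm

\begin{proof}
Given $\angles{d_n}\in\ell^\infty$, put $a_n=1-d_{2n-1}$ and $b_n=d_{2n}$, and let $M$ bound all $\abs{a_n}$ and $\abs{b_n}$. Set $x_0=y_0=0$ and, recursively for $n\ge1$,
\[
x_n=a_n-\tfrac12\,y_{\lfloor n/2\rfloor},\qquad y_n=b_n-\tfrac12\,x_{\lfloor n/2\rfloor}.
\]
By induction $\abs{x_n},\abs{y_n}\le2M$. On $H_1=H_2=\ell^2(\mathbb{N})$, with its standard basis $\{e_n\}$, let $X=\diag\angles{x_n}_{n\ge1}$ and $Y=\diag\angles{y_n}_{n\ge1}$, and let $V$ be the isometry $Ve_n=(e_{2n}+e_{2n+1})/\sqrt2$. Take $B=V+V^*$ and $C=VX+YV^*$. Then
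\begin{align*}
BC&=X+VYV^*+V^2X+V^*YV^*,\\
CB&=Y+VXV^*+VXV+YV^{*2}.
\end{align*}
The last two terms on each line have zero diagonal, because $V$ strictly raises indices and $V^*$ strictly lowers them. Also $V^*e_1=0$ and $V^*e_n=e_{\lfloor n/2\rfloor}/\sqrt2$ for $n\ge2$. Hence
\[
(BCe_n,e_n)=x_n+\tfrac12\,y_{\lfloor n/2\rfloor}=a_n,\qquad (CBe_n,e_n)=y_n+\tfrac12\,x_{\lfloor n/2\rfloor}=b_n.
\]
The idempotent of Lemma~\ref{lem:block} thus has diagonal $\angles{d_n}$ in the basis obtained by alternating those of $H_1$ and $H_2$.
\end{proof}

\section{DIAGONALS OF FINITE RANK IDEMPOTENTS}
\label{sec:finite}

The same block matrix handles finite rank. Taking square roots of the entries below imitates the rank-one case \cite[Corollary~4.2]{LW}.

\finitethm

\begin{proof}
A finite rank idempotent is trace-class and its trace is its rank, so the conditions are necessary.

Conversely, let $\angles{d_n}\in\ell^1$ have sum $m\in\mathbb{N}$. Put $a_i=1-d_i$ for $1\le i\le m$ and $b_j=d_{m+j}$ for $j\in\mathbb{N}$. These two sequences have a common sum $s$. The numbers
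\[
w_{ij}=a_i\delta_{j1}+\delta_{i1}b_j-s\,\delta_{i1}\delta_{j1}\qquad(1\le i\le m,\ j\in\mathbb{N})
\]
are absolutely summable, with $\sum_jw_{ij}=a_i$ and $\sum_iw_{ij}=b_j$. Choose a square root of each, and let $B_{ij}=C_{ji}=\sqrt{w_{ij}}$. These matrices define Hilbert--Schmidt operators $B\colon\ell^2\to\mathbb{C}^m$ and $C\colon\mathbb{C}^m\to\ell^2$, and the diagonals of $BC$ and $CB$ are $\angles{a_i}$ and $\angles{b_j}$. Lemma~\ref{lem:block} now gives an idempotent of rank $m$ with diagonal $\angles{d_n}$.
\end{proof}

\end{document}
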